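\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[text={6in,8.5in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FVL}{\operatorname{FVL}}
\newcommand{\FBL}{\operatorname{FBL}}
\newcommand{\FpBL}{\operatorname{FpBL}}
\newcommand{\FpBLp}{\operatorname{FpBL}^{(p)}}
\newcommand{\FrBLr}{\operatorname{FrBL}^{(r)}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\title[Free $p$-Banach lattices as lattices of functions]{Free $p$-Banach lattices as lattices of functions}
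\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We represent the free $p$-Banach lattice $\FpBL[E]$ generated by an arbitrary $p$-Banach space $E$ as a lattice of real functions on the algebraic dual of $E$, defined outside sets of capacity zero. The same construction gives the free $p$-convex lattice over any $p$-natural space. We deduce the following. (1) All operators from a Banach space $E$ into $L$-convex quasi-Banach lattices extend to lattice homomorphisms on $\FBL[E]$ if and only if $E^*$ has finite cotype. There is also an exact criterion for $p<1$, and $L$-convexity cannot be dropped for any infinite-dimensional $E$. (2) These free lattices, and hence all projective $p$-Banach lattices, satisfy the $\sigma$-bounded chain condition. (3) The free vector lattice over $E$ always embeds in $\FpBL[E]$. We also answer the three questions left open by Salguero-Alarc\'on, Tradacete and Trejo-Arroyo.
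\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about free Banach lattices comes from viewing their elements as functions. After de Pagter and Wickstead \cite{dPW} constructed the free Banach lattice over a set, Avil\'es, Rodr\'iguez and Tradacete \cite{ART} realized the free Banach lattice $\FBL[E]$ over a Banach space $E$ as a lattice of positively homogeneous functions on $E^*$. This description was later adapted to convexity conditions \cite{JLTTT,OTTT}. It does not carry over directly to $p$-Banach spaces with $p<1$, whose duals may be trivial.

Salguero-Alarc\'on, Tradacete and Trejo-Arroyo \cite{STT} began the study of the non-locally convex case. They proved that the free $p$-Banach lattice $\FpBL[E]$ exists for every $p$-Banach space $E$. For $p$-natural $E$, they described its $p$-convex counterpart $\FpBLp[E]$ by means of $L_p[0,1]$-valued functions on the unit ball of $E^\vartriangle=\mathcal L(E,L_p[0,1])$. One of their applications is that, when $E$ is a Banach space of non-trivial type, every operator from $E$ into an $L$-convex quasi-Banach lattice extends to a lattice homomorphism on $\FBL[E]$. They closed with three problems \cite[Section 7]{STT}: to represent $\FpBL[E]$ for general $E$, to prove the countable chain condition for their lattice of functions, and to decide whether the extension property can fail at the critical exponent when $p<1$. This paper solves all three.

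Section \ref{sec:rep} contains the representation, which needs neither naturality nor convexity. We use all linear functionals $y$ on $E$, continuous or not, and disregard every set on which $\sum_k|y(e_k)|=\infty$ for some $p$-summable sequence $(e_k)$ in $E$. Theorem \ref{thm:rep} identifies $\FpBL[E]$ with the functions
\[ y\longmapsto \Phi\big(y(e_1),y(e_2),\dots\big),\qquad \sum_k\|e_k\|^p<\infty, \]
where $\Phi:\ell_1\to\R$ is positively homogeneous and weak$^*$ continuous on the unit ball. Replacing $\ell_1$ by $\ell_p$ gives $\FpBLp[E]$. If $E^*$ separates points, then $\FpBL[E]$ becomes a lattice of everywhere defined functions on $E^*$. The starting point is Turpin's domination quasi-norm, as presented in \cite[Remark 3.3]{STT}, which we extend to infinite sums in the manner of the Daniell--Stone integral. For related uses of domination in the Banach case, see \cite{IO}. We also show that no fixed target space could have served for all $E$. In particular, the $L_p[0,1]$-valued representation of \cite{STT} fails for some non-separable spaces, and Theorem \ref{thm:rep} covers those as well.

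In Section \ref{sec:ext} we determine exactly when the extension theorem holds (Theorem \ref{thm:ext}). For a Banach space $E$, the condition is that $E^*$ has finite cotype. This is strictly weaker than non-trivial type, since all $C(K)$-spaces satisfy it. Factorization results under a cotype hypothesis on the dual go back to Maurey \cite{maurey} and were pursued in \cite{KMS,KT}. The versions we know require an approximation assumption or a special domain, and our argument uses neither. For $p<1$, the condition is that $E$ is $q$-normable for some $q>p$. We then prove that, for infinite-dimensional $E$ and $p<1$, the lattice $\FpBL[E]$ is never $L$-convex, and that no infinite-dimensional space generates a free quasi-Banach lattice.

Section \ref{sec:ccc} establishes the $\sigma$-bounded chain condition for $\FpBL[E]$, for $\FpBLp[E]$ and for the function lattice of \cite{STT}. The Banach case is due to Avil\'es, Plebanek and Rodr\'iguez Abell\'an \cite{APR}. For $p<1$, the countable chain condition was obtained in \cite{STT} for the function lattice when $E$ is separable or $E=\ell_p(\Gamma)$.

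\section{Preliminaries}

\subsection{Convexity conditions}
Scalars are real, operators and lattice homomorphisms are bounded, and $0<p\le1$. For a finite or infinite sequence $\be=(e_k)$ in a quasi-Banach space $E$, we put $\|\be\|_p=(\sum_k\|e_k\|^p)^{1/p}$, and $\ell_p(E)$ is the set of sequences for which this is finite. The space $E$ is \emph{$q$-normable} if $\|\sum_ke_k\|\le K\|\be\|_q$ for some $K$ and all finite $\be$. If $K=1$, it is a \emph{$q$-Banach space}. Every quasi-Banach space is $q$-normable for some $q>0$ \cite{KPR}.

Continuous positively homogeneous functions of finitely many variables act on quasi-Banach lattices by the usual functional calculus (cf.\ \cite[1.d]{LT}). This calculus preserves inequalities and commutes with lattice homomorphisms. A quasi-Banach lattice $X$ is \emph{$r$-convex} if
\[ \Big\|\Big(\sum_k|x_k|^r\Big)^{1/r}\Big\|\le M\Big(\sum_k\|x_k\|^r\Big)^{1/r} \]
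for all finite sequences. The least such $M$ is denoted $M^{(r)}(X)$, and it is non-decreasing in $r$. The lattice is \emph{$L$-convex} if it is $r$-convex for some $r>0$ \cite{kalton-conv}. For example, $L_{p,\infty}(\mu)$ is $r$-convex for all $r<p$. A space is \emph{$p$-natural} if it embeds isometrically in a lattice $X$ with $M^{(p)}(X)=1$. We use two standard facts, which follow by applying Banach lattice theory to the concavification of $X$ (see \cite{kalton-conv}, \cite[1.d]{LT}).
\begin{itemize}
\item[(F1)] If $X$ is $r$-convex and $r\le1$, there is a lattice $r$-norm $\|\cdot\|'$ on $X$ with $r$-convexity constant $1$ such that $\|x\|'\le\|x\|\le M^{(r)}(X)\|x\|'$.
\item[(F2)] If $M^{(p)}(X)=1$ and $x\in X$, there are a measure $\mu$ and a contractive lattice homomorphism $S:X\to L_p(\mu)$ with $\|Sx\|=\|x\|$.
\end{itemize}

The next lemma is a standard submultiplicativity argument.

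\begin{lemma}\label{lem:extremal}
Let $p<1$, and let $E$ be a $p$-Banach space which is not $q$-normable for any $q>p$. For all $n$ and $\eta>0$, there are $x_1,\dots,x_n\in B_E$ with $\|\sum_ix_i\|^p>n-\eta$.
\end{lemma}
\begin{proof}
The numbers $a_n=\sup\{\|\sum_{i\le n}x_i\|:x_i\in B_E\}$ are non-decreasing and satisfy $a_{nm}\le a_na_m$. If $a_n<n^{1/p}$ for some $n$, it follows that $a_m\le Cm^{1/q_0}$ for all $m$ and some $q_0\in(p,1]$. Let $p<q<q_0$ and $\sum\|x_i\|^q\le1$. At most $2^{(j+1)q}$ of the $x_i$ have norm in $(2^{-j-1},2^{-j}]$, so their sum has norm at most $C2^{-j}2^{(j+1)q/q_0}$. These bounds are $p$-summable over $j\geq0$, so $E$ is $q$-normable.
\end{proof}

\subsection{Free objects}
For $s\in\{p,1\}$, consider the quasi-Banach lattices in which
\begin{equation}\label{eq:ps}
\Big\|\Big(\sum_k|x_k|^s\Big)^{1/s}\Big\|\le\Big(\sum_k\|x_k\|^p\Big)^{1/p}
\end{equation}
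for all finite sequences. For $s=1$ these are the $p$-Banach lattices, and for $s=p$ they are the lattices with $M^{(p)}(X)=1$. The free object over $E$ in such a class is a member $F$ of the class, with a linear isometric embedding $\delta:E\to F$, having the following property. For each operator $T$ from $E$ into a member $X$ of the class, there is a unique lattice homomorphism $\widehat T:F\to X$ with $\widehat T\delta=T$, and $\|\widehat T\|=\|T\|$. The free object is denoted $\FpBL[E]$ when $s=1$ and $\FpBLp[E]$ when $s=p$. For $p=1$, both are $\FBL[E]$. By (F1), operators into arbitrary $p$-convex lattices also extend to $\FpBLp[E]$.

Let $E^\sharp$ be the algebraic dual of $E$, and put $\delta_e(y)=y(e)$ for $e\in E$ and $y\in E^\sharp$. The sublattice of $\R^{E^\sharp}$ generated by the $\delta_e$ is the \emph{free vector lattice} $\FVL[E]$: each linear map from $E$ to a vector lattice extends uniquely to a linear map on $\FVL[E]$ preserving the lattice operations \cite{baker}.

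\subsection{Stable variables}
A standard $p$-stable variable $\theta$ has characteristic function $e^{-|t|^p}$. It satisfies $\PP(|\theta|>t)\le C_pt^{-p}$, $\EE|\theta|^p=\infty$ and $c_p:=\exp\EE\log|\theta|>0$. For every measure $\mu$, there are a probability $\PP$ and a linear map $J:L_p(\mu)\to L_0(\PP)$ such that $Jg$ has the law of $\|g\|_p\theta$. This map sends disjoint functions to independent variables \cite[Chapters 1 and 3]{ST}. The following estimate is Maurey's stable argument \cite{maurey}, which also underlies \cite[Section 5]{STT}.

\begin{lemma}\label{lem:stable}
Let $0<p\le q\le1$ and let $E$ be $q$-normable. There is $C=C(E,p,q)$ with the following property. If $M^{(r)}(X)=1$ for some $r>0$, $T:E\to X$ is an operator and $\be=(e_1,\dots,e_n)$, then
\[ \Big\|\Big(\sum_k|Te_k|^p\Big)^{1/p}\Big\|\le
\begin{cases} C\|T\|\,\|\be\|_p&\text{if }p<q,\\ C(1+\log n)^{1/p}\|T\|\,\|\be\|_p&\text{if }p=q.\end{cases} \]
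\end{lemma}
\begin{proof}
We may assume that $r\le p/2$ and $\|T\|=\|\be\|_p=1$. Let $\theta_k$ be independent copies of $\theta$. For $t\in\R^n$ we have $\|\sum\theta_kt_k\|_{L_r}=\|\theta\|_{L_r}\|t\|_p\ge c_p\|t\|_p$. Approximating in $L_r$, we find finitely valued $\theta_k'$ with $|\theta_k'|\le|\theta_k|$ and $c_p\|t\|_p\le2\|\sum\theta_k't_k\|_{L_r}$ for all $t$. Put $a_k=\|e_k\|$ and $\xi_k=a_k|\theta_k|$. The functional calculus and $r$-convexity give
\[ \Big\|\Big(\sum_k|Te_k|^p\Big)^{1/p}\Big\|\le\frac2{c_p}\Big(\EE\Big\|\sum_k\theta_k'e_k\Big\|^r\Big)^{1/r}\le\frac{2K}{c_p}\Big(\EE\Big(\sum_k\xi_k^q\Big)^{p/(2q)}\Big)^{2/p}. \]
The last expectation is at most
\[ \Big(\sum_k\EE\min(\xi_k,1)^q\Big)^{p/(2q)}+\sum_k\EE\big(\xi_k^{p/2}1_{\{\xi_k>1\}}\big). \]
Since $\PP(\xi_k>t)\le C_pa_k^pt^{-p}$, the second sum is at most $2C_p$. For the same reason, $\EE\min(\xi_k,1)^q$ is at most $Ca_k^p$ if $p<q$, and at most $Ca_k^p(1+\log a_k^{-p})$ if $p=q$. Finally, $\sum_ka_k^p\log a_k^{-p}\le\log n$.
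\end{proof}

\section{Representation of the free lattices}\label{sec:rep}

Throughout this section, either $s=1$ and $E$ is a $p$-Banach space, or $s=p$ and $E$ is $p$-natural.

\subsection{A capacity on the algebraic dual}
For $\be\in\ell_p(E)$ and $y\in E^\sharp$, put
\[ R_\be y=(y(e_k))_k,\qquad u_\be(y)=\Big(\sum_k|y(e_k)|^s\Big)^{1/s},\qquad Y_\be=\{y:u_\be(y)<\infty\}. \]
Note that $Y_\be$ is a \emph{linear subspace} of $E^\sharp$. This fact will often take the place of the Hahn--Banach theorem.

\begin{defi}
For $f:E^\sharp\to[-\infty,\infty]$ and $A\subseteq E^\sharp$, let
\[ N(f)=\inf\{\|\be\|_p:\be\in\ell_p(E),\ |f|\le u_\be\text{ on }E^\sharp\},\qquad\capa(A)=N(1_A)^p, \]
where $\inf\emptyset=\infty$. A set of capacity zero is \emph{polar}. A property holds \emph{quasi-everywhere} (q.e.) if it holds outside a polar set. We write $L_{p,s}(E^\sharp)$ for the space of functions with $N(f)<\infty$, modulo equality q.e.
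\end{defi}

Merging countably many sequences into one shows that
\begin{equation}\label{eq:subadd}
N\Big(\sum_{n=1}^\infty|f_n|\Big)^p\le N\Big(\Big(\sum_{n=1}^\infty|f_n|^s\Big)^{1/s}\Big)^p\le\sum_{n=1}^\infty N(f_n)^p.
\end{equation}
Thus $\capa$ is countably subadditive. It is also clear that
\begin{equation}\label{eq:cheb}
\capa\{|f|\ge t\}\le t^{-p}N(f)^p\qquad(t>0).
\end{equation}

\begin{lemma}\label{lem:polar}
A set is polar if and only if it misses some $Y_\be$. Moreover, $(L_{p,s}(E^\sharp),N)$ is a quasi-Banach lattice satisfying \eqref{eq:ps}. If $\sum N(f_n)^p<\infty$, then $\sum f_n$ converges both q.e.\ and in quasi-norm, to the same limit.
\end{lemma}
\begin{proof}
By \eqref{eq:cheb}, a function with $N(f)<\infty$ is finite q.e. In particular, the complement of $Y_\be$ is polar. If $A$ is polar, choose $\be^n$ with $\|\be^n\|_p\le2^{-n}$ and $u_{\be^n}\ge1$ on $A$. The merged sequence $\be$ has $u_\be=\infty$ on $A$.

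It follows that $N(f)=0$ whenever $f=0$ q.e., because then $|f|\le\eps u_\be$ for some $\be$ and all $\eps>0$. The converse follows from \eqref{eq:cheb}. Hence, by \eqref{eq:subadd}, $N$ is a lattice $p$-norm on equivalence classes. If $\sum N(f_n)^p<\infty$, then $\sum|f_n|$ is finite q.e., and the pointwise sum $f$ satisfies $N(f-\sum_{n\le m}f_n)^p\le\sum_{n>m}N(f_n)^p$. This proves completeness. The functional calculus is the pointwise one, so \eqref{eq:subadd} gives \eqref{eq:ps}.
\end{proof}

Let $F_{p,s}[E]$ be the closure in $L_{p,s}(E^\sharp)$ of the classes of elements of $\FVL[E]$. The next lemma shows that allowing infinite sequences has not lowered the quasi-norm on $\FVL[E]$.

\begin{lemma}\label{lem:finite}
If $f\in\FVL[E]$, the infimum defining $N(f)$ may be taken over finite sequences.
\end{lemma}
\begin{proof}
Let $|f|\le u_\be$ and $\eps>0$. The function $f$ is a lattice-linear expression in finitely many $\delta_v$. Inserting small multiples of these vectors $v$ at the start of $\be$ changes $\|\be\|_p$ as little as we wish. So we may assume that $f(y)$ is a continuous function of $y(e_1),\dots,y(e_m)$.

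We claim that $|f|\le(1+\eps)u_{(e_1,\dots,e_n)}$ for some $n$. Otherwise, by homogeneity, there are $y_n\in E^\sharp$ with $|f(y_n)|=1$ and $u_{(e_1,\dots,e_n)}(y_n)<(1+\eps)^{-1}$. A subsequence of $(y_n)$ converges at every $e_k$, hence on the linear span of the $e_k$. Extend the limit to some $y\in E^\sharp$. Then $|f(y)|=1$ and $u_\be(y)\le(1+\eps)^{-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $X$ be an $r$-Banach lattice for some $r>0$, and let $T:E\to X$ be an operator such that $\|(\sum_k|Te_k|^s)^{1/s}\|\le C\|\be\|_p$ for all finite $\be$. Then there is a unique lattice homomorphism $\widehat T:F_{p,s}[E]\to X$ with $\widehat T\delta=T$, and $\|\widehat T\|\le C$.
\end{lemma}
\begin{proof}
Let $T_0$ be the extension of $T$ to $\FVL[E]$. Suppose that $f\in\FVL[E]$ and $|f|\le u_\be$ with $\be$ finite. Choose a basis $v_1,\dots,v_m$ of the span of all the vectors involved. The map $y\mapsto(y(v_i))_i$ is onto $\R^m$, so $|f|\le u_\be$ is an inequality between two continuous positively homogeneous functions on $\R^m$. Evaluating it at $(Tv_i)_i$ gives $|T_0f|\le(\sum_k|Te_k|^s)^{1/s}$. By Lemma \ref{lem:finite}, $\|T_0f\|\le CN(f)$. Thus $T_0$ is well defined on classes and extends by continuity. Uniqueness follows from density.
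\end{proof}

\subsection{The representation theorem}
Let $\mathcal H_s$ be the set of positively homogeneous functions $\Phi:\ell_s\to\R$ which are continuous on $B_{\ell_s}$ for the topology of coordinatewise convergence. Such functions are continuous for the quasi-norm of $\ell_s$. For $\be\in\ell_p(E)$, the function $\Phi\circ R_\be$ is defined on $Y_\be$, hence q.e.

For finite $\be$, we write $W(\be)=\{\sum_ka_ke_k:|a_k|\le1\}$. This convex set is contained in $\|\be\|_pB_E$, and its support function is $\sum_k|\delta_{e_k}|$.

\begin{thm}\label{thm:rep}
Let $s=1$ and let $E$ be any $p$-Banach space, or let $s=p$ and let $E$ be any $p$-natural space. Then:
\begin{itemize}
\item[(i)] $F_{p,s}[E]=\{\Phi\circ R_\be:\Phi\in\mathcal H_s,\ \be\in\ell_p(E)\}$.
\item[(ii)] With the quasi-norm $N$ and the map $e\mapsto\delta_e$, the lattice $F_{p,s}[E]$ is $\FpBL[E]$ if $s=1$, and $\FpBLp[E]$ if $s=p$.
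\item[(iii)] The natural map $\FVL[E]\to F_{p,s}[E]$ is injective and has dense range.
\end{itemize}
\end{thm}
\begin{proof}
(i) Let $\Phi\in\mathcal H_s$. At any two points of the compact space $B_{\ell_s}$, it agrees with a lattice-linear expression in the coordinates. Indeed, for linearly independent points, use a finitely supported linear functional. For points on a line $\R w$, use $\Phi(w)\ell^++\Phi(-w)\ell^-$, where $\ell$ is a multiple of a coordinate with $\ell(w)=1$. By the lattice version of the Stone--Weierstrass theorem and homogeneity, for each $\eps>0$ there is a lattice-linear $\Psi$ with $|\Phi-\Psi|\le\eps\|\cdot\|_s$. Then $\Psi\circ R_\be\in\FVL[E]$ and $N(\Phi\circ R_\be-\Psi\circ R_\be)\le\eps\|\be\|_p$.

Conversely, write $f\in F_{p,s}[E]$ as $\sum_{n\geq1}f_n$, with $f_n\in\FVL[E]$ and $N(f_n)<4^{-n}$ for $n\ge2$. By Lemma \ref{lem:finite}, there are finite sequences $\be^n$ with $|f_n|\le2^{-n}u_{\be^n}$ for all $n$ and $\|\be^n\|_p<2^{-n}$ for $n\ge2$. Adding small vectors, we may assume that $f_n=\Psi_n\circ R_{\be^n}$ with $\Psi_n$ lattice-linear. Let $\be$ be the concatenation of the $\be^n$, and split each $t\in\ell_s$ into the corresponding blocks $t^{(n)}$. Let $\Phi_n(t)$ be $\Psi_n(t^{(n)})$ truncated at $\pm2^{-n}\|t^{(n)}\|_s$. Then $\Phi_n\in\mathcal H_s$ and $\Phi_n\circ R_\be=f_n$. The series $\Phi=\sum\Phi_n$ converges uniformly on $B_{\ell_s}$, so $\Phi\in\mathcal H_s$. By Lemma \ref{lem:polar}, $f=\Phi\circ R_\be$ q.e.

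(ii) The lattice satisfies \eqref{eq:ps} by Lemma \ref{lem:polar}, and Lemma \ref{lem:extension} gives the universal property. Clearly $N(\delta_e)\le\|e\|$, so only the reverse inequality remains. If $s=p$, apply Lemma \ref{lem:extension} to an isometric embedding of $E$ into a lattice with $M^{(p)}(X)=1$. If $s=1$, let $|\delta_e|\le u_\be$ with $\be$ finite. Separation in a finite-dimensional space gives $e\in W(\be)$, so $\|e\|\le\|\be\|_p$. Now apply Lemma \ref{lem:finite}.

(iii) Write $f\in\FVL[E]$ as $\Psi(\delta_{v_1},\dots,\delta_{v_m})$, with the $v_i$ linearly independent. Suppose that $f=0$ q.e., so that $f$ vanishes on some $Y_\be$. The image of $Y_\be$ under $y\mapsto(y(v_i))_i$ is a linear subspace of $\R^m$. If it were proper, there would be $v\ne0$ with $\delta_v=0$ on $Y_\be$, contradicting $N(\delta_v)=\|v\|$. Hence $\Psi=0$. Density holds by definition.
\end{proof}

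For $s=p$, part (iii) is \cite[Proposition 4.10]{STT}. For $s=1$, it shows that the null ideal which is factored out in \cite[Theorem 3.2]{STT} is always zero.

When $s=1$, equality q.e.\ can be tested without the capacity. For $\be\in\ell_p(E)$, put
\[ Z_\be=\Big\{t\in\ell_1:\langle a,t\rangle=0\text{ whenever }a\in\ell_\infty\text{ and }\sum_ka_ke_k=0\Big\}. \]

\begin{prop}\label{prop:kernel}
Let $s=1$ and $\Phi\in\mathcal H_1$. Then $\Phi\circ R_\be=0$ in $\FpBL[E]$ if and only if $\Phi$ vanishes on $Z_\be$.
\end{prop}
\begin{proof}
For $a\in\ell_\infty$, put $\Sigma a=\sum_ka_ke_k$. By Lemma \ref{lem:polar}, $y(\Sigma a)=\langle a,R_\be y\rangle$ for quasi-every $y$. Since $\ell_1$ is separable, countably many $a\in\ker\Sigma$ suffice to define $Z_\be$. Hence $R_\be y\in Z_\be$ q.e., which proves one implication.

If $\Phi\circ R_\be=0$ q.e., there is $\bv\in\ell_p(E)$ such that $R_\be(Y_\bv)\subseteq Z_\be$ and $\Phi$ vanishes on $R_\be(Y_\bv)$. If $a\in\ell_\infty$ annihilates this linear space, then $\delta_{\Sigma a}=0$ q.e. Thus $\Sigma a=0$, and $a$ annihilates $Z_\be$. So $R_\be(Y_\bv)$ is dense in $Z_\be$, and $\Phi=0$ on $Z_\be$ by continuity.
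\end{proof}

Every $Y_\bv$ contains $E^*$, so the elements of $\FpBL[E]$ have well-defined restrictions to $E^*$.

\begin{cor}
Restriction to $E^*$ is injective on $\FpBL[E]$ if and only if $E^*$ separates the points of $E$. In that case,
\[ \|f\|_{\FpBL[E]}=\inf\Big\{\|\be\|_p:|f(x^*)|\le\sum_{k=1}^\infty|x^*(e_k)|\text{ for all }x^*\in E^*\Big\}. \]
\end{cor}
\begin{proof}
For necessity, consider the functions $\delta_e$. If $E^*$ separates points, each $a\in\ell_\infty$ annihilating $R_\be(E^*)$ satisfies $\Sigma a=0$. Hence $R_\be(E^*)$ is a dense subspace of $Z_\be$, and Proposition \ref{prop:kernel} gives injectivity. For the formula, apply injectivity to $(|f|-u_\be)^+$, noting that $u_\be=\sum_k|\delta_{e_k}|$ belongs to $\FpBL[E]$.
\end{proof}

\subsection{There is no universal target}
It is asked in \cite[Section 7.1]{STT} whether the operators into one $p$-Banach lattice can separate the points of every $p$-Banach space. They cannot, by a result which goes back to Popov \cite{popov}. We include a proof.

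\begin{prop}\label{prop:popov}
Let $p<1$, let $X$ be a $p$-Banach space, and let $\Gamma$ be an uncountable set whose cardinality exceeds the density of $X$. Then every operator $T:L_p(\{-1,1\}^\Gamma)\to X$ is zero.
\end{prop}
\begin{proof}
Let $r_\gamma$ be the coordinate functions, and let $A$ be a set depending on finitely many coordinates. The vectors $T(1_Ar_\gamma)$ cannot be uniformly separated. So, given $\eps>0$, there are two further coordinates $\gamma\ne\gamma'$ such that $h=(r_\gamma-r_{\gamma'})/2$ satisfies $\|T(1_Ah)\|^p<\eps$. We have $\|1_A(1+h)\|_p^p=\kappa\|1_A\|_p^p$, where $\kappa=\frac12+\frac{2^p}4<1$. Letting $\eps\to0$ gives $\|T1_A\|^p\le\kappa\|T\|^p\|1_A\|_p^p$. Simple functions built on such sets are dense, so $\|T\|^p\le\kappa\|T\|^p$.
\end{proof}

\begin{remark}\label{rem:nonsep}
For $p<1$ and uncountable $\Gamma$, the $p$-natural space $E=L_p(\{-1,1\}^\Gamma)$ therefore has $E^\vartriangle=\{0\}$. So \cite[Proposition 4.1]{STT}, and the representation derived from it, do not hold for all non-separable spaces. The map $g\mapsto g\circ\iota_G$ used there restricts a measurable function to a null set. The separable case is unaffected, because separable $L_p$-spaces embed as sublattices of $L_p[0,1]$. None of our proofs uses that proposition.
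\end{remark}

\section{Automatic extension properties}\label{sec:ext}

\subsection{The exact range of the extension theorem}

\begin{thm}\label{thm:ext}
Let $0<p\le1$ and let $E$ be $p$-natural. The following are equivalent.
\begin{itemize}
\item[(i)] There is $C$ such that, for every $r>0$, each operator $T$ from $E$ into an $r$-convex quasi-Banach lattice $X$ extends to a lattice homomorphism $\widehat T:\FpBLp[E]\to X$ with $\|\widehat T\|\le CM^{(r)}(X)\|T\|$.
\item[(ii)] $\FrBLr[E]$ is lattice isomorphic to $\FpBLp[E]$ for every $0<r<p$.
\item[(iii)] $\FrBLr[E]$ is lattice isomorphic to $\FpBLp[E]$ for some $0<r<p$.
\item[(iv)] For every probability $\PP$, each operator $E\to L_{p,\infty}(\PP)$ extends to a lattice homomorphism on $\FpBLp[E]$.
\item[(v)] Either $p<1$ and $E$ is $q$-normable for some $q>p$, or $p=1$ and $E^*$ has finite cotype.
\end{itemize}
\end{thm}

For $p<1$, the implication (v)$\Rightarrow$(i) is essentially \cite[Theorem 5.3]{STT}. For $p=1$, it improves \cite[Corollary 5.5]{STT} and rests on the next proposition. The iteration in its proof is modelled on Maurey's extrapolation method \cite{maurey}. Control of the number of vectors at each step replaces any approximation hypothesis.

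\begin{prop}\label{prop:cotype}
Let $E$ be a Banach space whose dual has finite cotype, and let $G=F_{1/2,1/2}[E]$. There is $C$ such that $\|\sum_i|\delta_{x_i}|\|_G\le C\sum_i\|x_i\|$ for all finite sequences in $E$.
\end{prop}
\begin{proof}
Put
\[ \beta_n=\sup\Big\{\Big\|\sum_{i=1}^n|\delta_{x_i}|\Big\|_G:\sum_{i=1}^n\|x_i\|\le1\Big\}. \]
Lemma \ref{lem:stable} with $p=q=1$ gives $\beta_n\le C_0(1+\log n)$. We must show that $(\beta_n)$ is bounded.

\begin{claim}
There is $k\ge2$ such that, for all $v_1,\dots,v_k\in B_E$, there are vectors $w_\sigma\in E$, indexed by $\sigma\in\{-1,1\}^k$, with
\[ \max_{j\le k}|\delta_{v_j}|\le\sum_\sigma|\delta_{w_\sigma}|\qquad\text{and}\qquad\sum_\sigma\|w_\sigma\|\le\frac k8. \]
\end{claim}
\begin{proof}[Proof of the Claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Give $E^k$ the quotient norm
\[ \|(v_j)\|=\inf\Big\{\sum_\sigma\|w_\sigma\|:v_j=\sum_\sigma\sigma_jw_\sigma\text{ for all }j\Big\}. \]
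The dual norm is $\|(x_j^*)\|=\max_\sigma\|\sum_j\sigma_jx_j^*\|$. If $E^*$ has cotype $q<\infty$ with constant $K$, then $\sum_j\|x_j^*\|\le Kk^{1-1/q}\|(x_j^*)\|$. By duality, $\|(v_j)\|\le Kk^{1-1/q}$ whenever all $v_j\in B_E$. This is less than $k/8$ for large $k$.
\end{proof}

Let $x_i=\lambda_iv_i$ for $1\le i\le n$, where $v_i\in B_E$ and $\lambda=(\lambda_i)$ is a probability vector. Put $t_i=|\delta_{v_i}|$. For $I=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, we have pointwise
\begin{equation}\label{eq:max}
\sum_{j=1}^kt_{i_j}\le\max_jt_{i_j}+\sum_{j<l}(t_{i_j}t_{i_l})^{1/2},
\end{equation}
because each term is at most its geometric mean with the largest one. Let $w_{I,\sigma}$ be the vectors given by the Claim for $v_{i_1},\dots,v_{i_k}$.

The two-dimensional marginals of a probability on $\{1,\dots,n\}^k$ form a vector with $\binom k2n^2$ coordinates. Apply Carath\'eodory's theorem to the marginals of $\lambda^{\otimes k}$. We obtain a probability $(\pi_I)$ with at most $k^2n^2$ atoms, all of whose two-dimensional marginals equal $\lambda\otimes\lambda$. Averaging \eqref{eq:max} against it yields
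\[ k\sum_i|\delta_{x_i}|\le\sum_{I,\sigma}|\delta_{\pi_Iw_{I,\sigma}}|+\binom k2\Big(\sum_i|\delta_{\lambda_i^2v_i}|^{1/2}\Big)^2. \]
Put $M=2^kk^2$. The first sum on the right involves at most $Mn^2$ non-zero vectors, whose norms add up to at most $k/8$. So its quasi-norm is at most $\frac k8\beta_{Mn^2}$. The last term has quasi-norm at most $\binom k2$, since $M^{(1/2)}(G)=1$. As $\|f+g\|_G\le2\|f\|_G+2\|g\|_G$, we conclude that
\[ \beta_n\le\tfrac14\beta_{Mn^2}+k. \]
Set $n_0=n$ and $n_{j+1}=Mn_j^2$, so that $Mn_j=(Mn)^{2^j}$. Iterating gives
\[ \beta_n\le4^{-j}C_0\big(1+2^j\log(Mn)\big)+\tfrac43k. \]
Letting $j\to\infty$, we obtain $\beta_n\le\frac43k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(v)$\Rightarrow$(i). By (F1), we may assume that $r\le1$ and $M^{(r)}(X)=1$. If $p<1$, combine Lemmas \ref{lem:stable} and \ref{lem:extension}. If $p=1$, the same lemmas, with exponents $\frac12<1$, extend $T$ to a lattice homomorphism $G\to X$ of norm at most $C\|T\|$. Proposition \ref{prop:cotype} and Lemma \ref{lem:extension} extend $\delta:E\to G$ to a lattice homomorphism $\FBL[E]\to G$. The composition is the required map.

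(i)$\Rightarrow$(ii). By (i) and the universal property, there are lattice homomorphisms in both directions which fix each $\delta_e$. By density, they are mutually inverse.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv). The lattice $\FrBLr[E]$ is now $p$-convex, so $\delta:E\to\FrBLr[E]$ extends to $\FpBLp[E]$. Every operator into the $r$-convex lattice $L_{p,\infty}(\PP)$ extends to $\FrBLr[E]$. Compose these two extensions.

(iv)$\Rightarrow$(v). Suppose that (v) fails.

\begin{claim}
For all $n$ and $\eps>0$, there are a contraction $S:E\to L_p(\mu)$, vectors $x_1,\dots,x_n\in3B_E$ and disjoint norm-one functions $g_1,\dots,g_n\in L_p(\mu)$ with $\|Sx_l-g_l\|_p<\eps$ for all $l$.
\end{claim}
\begin{proof}[Proof of the Claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Let $p=1$. Since $E^*$ has no finite cotype, the Maurey--Pisier theorem \cite{MP} gives $U:\ell_\infty^n\to E^*$ with $\frac12\|a\|\le\|Ua\|\le\|a\|$. The contraction $S:E\to\ell_1^n$ with $S^*=U$ satisfies $S(3B_E)\supseteq B_{\ell_1^n}$. So we can lift the unit vectors.

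Let $p<1$ and $\eta>0$. By Lemma \ref{lem:extremal} and (F2), there are $x_l\in B_E$ and a contraction $S:E\to L_p(\mu)$ such that the functions $h_l=Sx_l$ satisfy $\|\sum_lh_l\|_p^p>n-\eta$. Then $\|h_l\|_p^p>1-\eta$, and $\|h_l+h_j\|_p^p>2-\eta$ for $l\ne j$. For $a,b\ge0$ we have
\[ (a+b)^p\le a^p+b^p-(2-2^p)\min(a,b)^p. \]
Therefore $\||h_l|\wedge|h_j|\|_p^p<\eta/(2-2^p)$. Restrict $h_l$ to the set where $l$ is the first index at which $\max_j|h_j|$ is attained, and normalize to obtain $g_l$. For fixed $n$, the error tends to zero with $\eta$.
\end{proof}

Let $J$ be the stable map on $L_p(\mu)$. The $Jg_l$ are independent standard $p$-stable variables. By the strong law of large numbers, $\frac1n\sum_{l\le n}|Jg_l|^p$ tends to infinity in probability as $n\to\infty$. Also, $JSx_l-Jg_l$ is distributed as a multiple of $\theta$ with coefficient less than $\eps$. So, given $m$, we can choose $n$ and then $\eps$ such that $T_m=JS$ satisfies
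\[ \Big(\frac1n\sum_{l=1}^n|T_mx_l|^p\Big)^{1/p}>2^{m^2} \]
with probability at least $\frac12$ on its probability space $(\Omega_m,\PP_m)$. The element $f_m=(\frac1n\sum_l|\delta_{x_l}|^p)^{1/p}$ has quasi-norm at most $3$ in $\FpBLp[E]$.

Give the disjoint union of the $\Omega_m$ the probability $\PP=\sum_{m\ge1}2^{-m}\PP_m$, and let $Te=T_me$ on $\Omega_m$. Then $\PP(|Te|>t)\le C_p\|e\|^pt^{-p}$, so $T:E\to L_{p,\infty}(\PP)$ is bounded. A lattice homomorphism $\widehat T$ extending $T$ would satisfy $\|\widehat Tf_m\|_{p,\infty}\ge2^{m^2-(m+1)/p}$ for all $m$. This is impossible, so (iv) fails.
\end{proof}

If $E$ is separable, then $T(E)$ generates a separable measure algebra, so $T$ can be realized with values in $L_{p,\infty}[0,1]$. For $p<1$, the space $L_p[0,1]$ is not $q$-normable for any $q>p$. We thus obtain the answer to \cite[Section 7.3]{STT}.

\begin{cor}
Let $p<1$ and $E=L_p[0,1]$. There is an operator $E\to L_{p,\infty}[0,1]$ which does not extend to a lattice homomorphism on $\FpBLp[E]$. Moreover, $\FpBLp[E]$ is not lattice isomorphic to $\FrBLr[E]$ for any $r<p$.
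\end{cor}

\subsection{Targets without convexity}
For general quasi-Banach lattices as targets, there is no automatic extension in infinite dimensions.

\begin{thm}\label{thm:noconv}
Let $p<1$ and let $E$ be an infinite-dimensional $p$-Banach space.
\begin{itemize}
\item[(i)] There are no $q>p$ and $C$ such that $\|\sum_k|\delta_{e_k}|\|_{\FpBL[E]}\le C\|\be\|_q$ for all finite $\be$. In particular, $\FpBL[E]$ is not $q$-normable for any $q>p$.
\item[(ii)] $\FpBL[E]$ is not $L$-convex.
\end{itemize}
\end{thm}
\begin{proof}
(i) Suppose that the inequality holds, and fix $m$ with $Cm^{1/q-1/p}<\frac12$. Removing the $m$ largest terms of a finite sequence $\be$ leaves a sequence $\be'$ with $\|\be'\|_q\le m^{1/q-1/p}\|\be\|_p$. By Lemma \ref{lem:finite}, there is a finite $\be''$ with $u_{\be'}\le u_{\be''}$ and $\|\be''\|_p\le\frac12\|\be\|_p$. Comparing support functions gives $W(\be')\subseteq W(\be'')$. Hence $W(\be)\subseteq V+W(\be'')$ for a subspace $V$ of dimension at most $m$. After $j$ such steps,
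\begin{equation}\label{eq:width}
W(\be)\subseteq V+2^{-j}\|\be\|_pB_E,\qquad\dim V\le jm.
\end{equation}

Let $H\subseteq E$ have dimension $n=2jm$, and choose $e_1,\dots,e_n\in B_H$ maximizing the absolute value of their determinant. Cramer's rule gives $B_H\subseteq W(\be)$. By \eqref{eq:width}, $B_H\subseteq V+\rho B_E$, where $\dim V\le n/2$ and $\rho=2^{-j}(2jm)^{1/p}$. Take $j$ so large that $\rho<54^{-1/p}$.

Let $x_1,\dots,x_L$ be a maximal subset of $B_H$ with $\|x_a-x_b\|>3^{1/p}\rho$ for $a\neq b$. Comparing volumes in $H$ gives $L\ge(3^{1/p}\rho)^{-n}$. Choose $v_a\in V$ with $\|x_a-v_a\|\le\rho$. Then $\|v_a-v_b\|>\rho$ for $a\ne b$, so the balls $v_a+2^{-1/p}\rho B_V$ are disjoint. They lie in $3^{1/p}B_V$, whence $L\le(6^{1/p}/\rho)^{n/2}$. The two bounds force $\rho\ge54^{-1/p}$, a contradiction.

(ii) Suppose that $\FpBL[E]$ is $r$-convex with constant $M$. If $E$ is $q$-normable for some $q\in(p,1]$, choose $q'\in(p,q)$. Then (F1) and Lemma \ref{lem:stable} give
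\[ \Big\|\sum_k|\delta_{e_k}|\Big\|\le\Big\|\Big(\sum_k|\delta_{e_k}|^{q'}\Big)^{1/q'}\Big\|\le C\|\be\|_{q'}, \]
contradicting (i).

Otherwise, let $n$ be even, and use Lemma \ref{lem:extremal} to find $x_1,\dots,x_n\in B_E$ with $\|\sum_ix_i\|^p>n-1$. Put
\[ g=\bigvee_{|A|=n/2}\ \bigwedge_{i\in A}|\delta_{x_i}|,\qquad P=\operatorname{conv}\Big\{\frac2n\sum_{i\in A}x_i:|A|=\frac n2\Big\}. \]
Since $g\le(\frac2n\sum_i|\delta_{x_i}|^r)^{1/r}$, Lemma \ref{lem:finite} gives a finite $\be$ with $g\le u_\be$ and $\|\be\|_p\le M':=2^{1/r}M+1$. For $y\in E^\sharp$, the average of the $n/2$ smallest numbers $|y(x_i)|$ is at most $g(y)$. Therefore
\[ \min_Py\le g(y)\le\max_{W(\be)}y. \]
The finite-dimensional compact convex sets $P$ and $W(\be)$ cannot be strictly separated, so they meet. Thus there are $c_i\in[0,1]$ with $\sum_ic_i=n/2$ and $\|\sum_ic_ix_i\|\le M'n/2$. On the other hand, by concavity,
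\[ \Big\|\sum_ic_ix_i\Big\|^p\ge n-1-\sum_i(1-c_i)^p\ge(1-2^{-p})n-1. \]
Since $p<1$, these inequalities are incompatible for large $n$.
\end{proof}

\begin{cor}
Let $E$ be an infinite-dimensional quasi-Banach space, and let $j:E\to X$ be an operator into a quasi-Banach lattice. Some operator from $E$ into a quasi-Banach lattice is not of the form $Uj$ with $U$ a lattice homomorphism. In particular, the free quasi-Banach lattice over $E$ of \cite[Definition 5.11]{STT} does not exist, and the convexity of the target cannot be dropped from Theorem \ref{thm:ext}.
\end{cor}
\begin{proof}
Choose $q\le1$ such that $E$ and $X$ are $q$-normable. Let $p<q$, and give $E$ an equivalent $p$-norm. If $\delta:E\to\FpBL[E]$ were equal to $Uj$, then $\sum_k|\delta_{e_k}|=U\sum_k|je_k|$ would have quasi-norm at most $C\|\be\|_q$. This contradicts Theorem \ref{thm:noconv}(i).
\end{proof}

\section{Chain conditions and projectivity}\label{sec:ccc}

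A vector lattice $X$ satisfies the \emph{$\sigma$-bounded chain condition} if $X_+\setminus\{0\}$ is a countable union of sets, in each of which the pairwise disjoint families have bounded finite size. This property passes to sublattices and implies the countable chain condition.

As in \cite{APR}, we use Ramsey's theorem to find a combination of three points lying in two supports. That paper relies on the compactness of the dual ball. We use a tightness estimate for the capacity instead.

\begin{thm}\label{thm:ccc}
The $\sigma$-bounded chain condition holds in $\FpBL[E]$ for every $p$-Banach space $E$, and in $\FpBLp[E]$ for every $p$-natural space $E$.
\end{thm}
\begin{proof}
We work in $F_{p,s}[E]$. Give $\ell_s$ the metric $\|t-t'\|_s^s$, with open balls $B(t,\eps)$, and fix a countable dense set $Q\subseteq\ell_s$.

Let $f=\Phi\circ R_\be$ be positive and non-zero. The open set $\{\Phi>0\}$ is a union of balls $B(b,\eps)$, with $b\in Q$ and $\eps$ rational, such that $\Phi>0$ on $B(b,3\eps)$. Since $\{f>0\}$ is not polar, for one of these balls the set $A=R_\be^{-1}B(b,\eps)$ has capacity greater than $2c$, for some rational $c>0$.

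Apply \eqref{eq:cheb} to $u_\be$ and to the function given by a tail of $\be$. We find $M$ and $n$ such that, outside a set $H$ of capacity less than $c$,
\[ u_\be(y)\le M\qquad\text{and}\qquad\sum_{k>n}|y(e_k)|^s\le\eps/2. \]
So there is a finite $D\subseteq Q$ such that $R_\be y\in\bigcup_{t\in D}B(t,\eps)$ for all $y\notin H$. Assign to $f$ the label $(b,\eps,c,D)$. There are countably many labels.

Let $f_1,\dots,f_m$ share a label, with associated $\Phi_i$, $R_i$, $A_i$ and $H_i$. For $i<j<k$, the set $A_j\setminus(H_i\cup H_k)$ is not polar. Hence, for some $(t,t')\in D^2$, the set
\[ A_{ijk}=\{y\in A_j:R_iy\in B(t,\eps),\ R_ky\in B(t',\eps)\} \]
is not polar. Colour the triple by such a pair. If $m$ exceeds a bound depending only on $|D|$, Ramsey's theorem gives five indices all of whose triples have the same colour $(t,t')$. Call them $1<2<3<4<5$.

Suppose that $f_2\wedge f_4=0$. By Lemma \ref{lem:polar}, there is $\bv\in\ell_p(E)$ such that $\Phi_2(R_2y)\wedge\Phi_4(R_4y)=0$ for all $y\in Y_\bv$. Every non-polar set meets $Y_\bv$, so we can choose
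\[ y_2\in A_{124}\cap Y_\bv,\qquad y_3\in A_{234}\cap Y_\bv,\qquad y_4\in A_{245}\cap Y_\bv. \]
Then $y=y_2-y_3+y_4$ belongs to the linear space $Y_\bv$. We have $R_2y_2\in B(b,\eps)$, while $R_2y_3$ and $R_2y_4$ lie in $B(t,\eps)$. Hence $R_2y\in B(b,3\eps)$. Likewise $R_4y_4\in B(b,\eps)$, while $R_4y_2$ and $R_4y_3$ lie in $B(t',\eps)$, so $R_4y\in B(b,3\eps)$. Thus $\Phi_2(R_2y)>0$ and $\Phi_4(R_4y)>0$, a contradiction.
\end{proof}

A $p$-Banach lattice $P$ is \emph{projective} if lattice homomorphisms from $P$ lift through lattice quotients of $p$-Banach lattices. The definition in the $p$-convex category is analogous. The next corollary extends the non-projectivity of $\ell_p(\Gamma)$ for uncountable $\Gamma$, proved in \cite[Theorem 6.11]{STT}.

\begin{cor}
Every projective object in the category of $p$-Banach lattices, or in that of $p$-convex $p$-Banach lattices, satisfies the $\sigma$-bounded chain condition.
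\end{cor}
\begin{proof}
In the $p$-convex case, first renorm $P$ by (F1). The identity of $P$ extends to a lattice quotient $F_{p,s}[P]\to P$. Lifting the identity through this quotient gives an injective lattice homomorphism $P\to F_{p,s}[P]$.
\end{proof}

The conjecture in \cite[Section 7.2]{STT} concerns the lattice $C^b_{ph}(B_{E^\vartriangle},L_p[0,1])$. It consists of the bounded positively homogeneous maps $B_{E^\vartriangle}\to L_p[0,1]$ which are continuous for the topology of pointwise convergence on $E$. It needs a separate proof, in which we align the three operators by measure-preserving transformations.

\begin{thm}
For every quasi-Banach space $E$, the lattice $C^b_{ph}(B_{E^\vartriangle},L_p[0,1])$ satisfies the $\sigma$-bounded chain condition.
\end{thm}
\begin{proof}
For $g:[0,1]\to\R^n$, write $[g]=\int\sum_l|g_l|^p$. For $x=(x_1,\dots,x_n)\in E^n$ and $S\in E^\vartriangle$, write $Sx=(Sx_l)_l$. We give $\R^n$ the metric $\sum_l|t_l-t_l'|^p$.

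Let $f$ be positive and non-zero. By homogeneity, there is $T\in E^\vartriangle$ with $\|T\|^p\le\frac13$ and $f(T)\ne0$. Choose $h$ in a fixed countable dense subset of $L_p[0,1]$ with $[f(T)-h]<\frac12[h]$. By continuity, there are $n$, $x\in(B_E)^n$ and a rational $\eps>0$ such that
\begin{equation}\label{eq:nbhd}
S\in B_{E^\vartriangle}\ \text{ and }\ [Sx-Tx]<4\eps\quad\Longrightarrow\quad[f(S)-h]<\tfrac12[h].
\end{equation}
Choose a dyadic step function $b:[0,1]\to\mathbb Q^n$ with $[Tx-b]<\eps$. Assign to $f$ the label $(h,n,\eps,b)$. Again there are countably many labels.

Fix a label, and choose $\eta>0$ such that $[b1_B]<\eps$ for every set $B$ of measure less than $4\eta$. Take a cube $K\subseteq\R^n$ such that $\{g\notin K\}$ has measure less than $\eta$ whenever $[g]\le n$. Partition $K$ into finitely many Borel cells of diameter less than $\eps$, and regard $\R^n\setminus K$ as one more cell. The \emph{profile} of $g$ is the finite vector of measures of the sets $I\cap g^{-1}(C)$, where $I$ runs over the steps of $b$ and $C$ over the cells. Divide the possible profiles into finitely many classes of $\ell_1$-diameter less than $\eta$.

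Suppose that $[g],[g']\le n$ and that their profiles lie in the same class. Measurable subsets of $[0,1]$ of equal measure are isomorphic modulo null sets. So there is a measure-preserving automorphism $\tau$ of $[0,1]$, preserving each step of $b$, such that $g$ and $g'\circ\tau$ lie in the same cell outside a set of measure less than $\eta$. They are then within $\eps$ of each other outside a set of measure less than $2\eta$.

Let $f_1,\dots,f_m$ have the fixed label, with associated $T_i$ and $x^i$. Colour each pair $i<j$ by the ordered pair of classes of $T_jx^i$ and $T_ix^j$. If $m$ exceeds a bound depending only on the label, Ramsey's theorem gives a monochromatic triple, say $1<2<3$. We obtain automorphisms $\sigma,\tau$ as above and a set $\Omega$, with complement of measure less than $4\eta$, on which
\begin{itemize}
\item $(T_3x^1)\circ\sigma$ is within $\eps$ of $T_2x^1$, and
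\item $(T_1x^3)\circ\tau$ is within $\eps$ of $T_2x^3$.
\end{itemize}
Define
\[ Se=1_\Omega\cdot\big((T_1e)\circ\tau-T_2e+(T_3e)\circ\sigma\big). \]
Then $\|S\|\le1$. Since $b\circ\tau=b$,
\[ [Sx^1-b]\le[(T_1x^1)\circ\tau-b]+\eps+[b1_{[0,1]\setminus\Omega}]<3\eps. \]
In the same way, $[Sx^3-b]<3\eps$. By \eqref{eq:nbhd}, $[f_1(S)-h]+[f_3(S)-h]<[h]$. If $f_1(S)$ and $f_3(S)$ were disjoint, one of them would vanish at almost every point, and the left-hand side would be at least $[h]$. Hence $f_1\wedge f_3\ne0$.
\end{proof}

\section{Final remarks and a question}

\subsection{Factorization through $L_1$}
Let $E$ be a Banach space, $0<r<1$, and $\mu$ a probability. By Maurey's criterion \cite{maurey}, an operator $T:E\to L_r(\mu)$ has the form $Te=g\cdot T_0e$, with $T_0:E\to L_1(\mu)$ bounded and $g\in L_{r/(1-r)}(\mu)$, exactly when $\|\sum_i|Tx_i|\|_r\le C\sum_i\|x_i\|$ for some $C$ and all finite sequences. By Theorem \ref{thm:ext}, every such operator factors in this way if $E^*$ has finite cotype. Otherwise, the operator constructed in the proof of (iv)$\Rightarrow$(v), viewed in $L_r(\PP)$, violates the inequality. So finite cotype of $E^*$ characterizes this factorization property among all Banach spaces. For related work on Banach subspaces of $L_0$, see \cite{kalton-L0}.

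\subsection{Kernels in the $p$-convex case}
The proof of Proposition \ref{prop:kernel} uses the local convexity of $\ell_1$, and we have no equally explicit description of the null functions when $s=p<1$. In particular, we do not know whether the canonical homomorphism $\FpBLp[E]\to\FBL[E]$ is injective for every Banach space $E$. By Theorem \ref{thm:ext}, it is an isomorphism precisely when $E^*$ has finite cotype.

\end{document}
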